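\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp conformal radius bounds for the eigenvalues of the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, Conformal radius, Dirichlet eigenvalues, Spectral zeta function, Green function}

\begin{document}

\begin{abstract}
We prove that, among simply connected plane domains of given conformal radius, the disc is the only maximizer of the first Dirichlet eigenvalue of $(-\Delta)^s$, for every $s\in(0,1)$. The disc is also the only minimizer of the spectral zeta function at every real exponent for which the series converges. These are the fractional versions of theorems of P\'olya and Szeg\H{o} and of Laugesen and Morpurgo. The first inequality holds with a remainder involving the Schwarzian derivative of the Riemann map, and this stronger form is false for the Laplacian. The classical proofs use the conformal invariance of the Dirichlet integral, which is lost when $s<1$. We show that the pulled back Green function is instead logarithmically subharmonic along holomorphic families of conformal maps.
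\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

Let $s\in(0,1)$. On the plane $\R^2=\C$, the fractional Laplacian $(-\Delta)^s$ is the operator with symbol $|\xi|^{2s}$. Its quadratic form is
\begin{equation}\label{form}
\E_s(u,u)=\frac{c_s}{2}\iint_{\R^2\times\R^2}\frac{(u(x)-u(y))^2}{|x-y|^{2+2s}}\,dx\,dy,
\qquad c_s:=\frac{s\,4^s\,\Gamma(1+s)}{\pi\,\Gamma(1-s)} .
\end{equation}
For an open set $\Omega$, let $\mathcal H^s_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^2)$. We write $\lambda^s_1(\Omega)\leq\lambda^s_2(\Omega)\leq\dots$ for the min-max values of $\E_s(u,u)/\|u\|_{L^2}^2$ on this space. When $\Omega$ is bounded, they are the eigenvalues of the problem
\begin{equation*}
\left\{\begin{array}{rcll}(-\Delta)^su&=&\lambda u&\text{in }\Omega,\\ u&=&0&\text{in }\R^2\setminus\Omega.\end{array}\right.
\end{equation*}
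For $1\leq q<2/(1-s)$ we also set
\begin{equation*}
\lambda_{s,q}(\Omega):=\inf\big\{\E_s(u,u):\ u\in C_c^\infty(\Omega),\ \|u\|_{L^q}=1\big\}.
\end{equation*}
Thus $\lambda_{s,2}=\lambda_1^s$, and $1/\lambda_{s,1}$ is the torsional rigidity.

Lower bounds for $\lambda_1^s$ are known in terms of the area and of the inradius, see \cite{BLM,BB}. The present paper is concerned with sharp upper bounds, in terms of the following quantity. Throughout, $B_r$ is the disc of radius $r$ centred at the origin and $B:=B_1$.

\begin{Definition}
Let $\Omega\neq\C$ be a simply connected domain, let $x_0\in\Omega$, and let $f$ be a conformal map of $B$ onto $\Omega$ with $f(0)=x_0$. The conformal radius of $\Omega$ at $x_0$ is $R:=|f'(0)|$. The Schwarzian derivative of $f$ is
\[
S_f:=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2 .
\]
\end{Definition}

Our first theorem needs no regularity or boundedness of the domain.

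\begin{thm}\label{thm-first}
Let $s\in(0,1)$ and $1\leq q<2/(1-s)$. There is $C=C(s,q)>0$ such that, for all $\Omega$, $x_0$, $f$ and $R$ as above,
\begin{equation}\label{main-rem}
R^{2s-2+4/q}\,\lambda_{s,q}(\Omega)\leq\lambda_{s,q}(B)-C\int_B(1-|z|)^4\,|S_f(z)|^2\,dz .
\end{equation}
Moreover, $\lambda_{s,q}(\Omega)<\lambda_{s,q}(B_R)$ unless $\Omega$ is a disc centred at $x_0$. In particular,
\begin{equation}\label{main-eig}
\lambda_1^s(\Omega)\leq R^{-2s}\lambda_1^s(B).
\end{equation}
\end{thm}

Theorem \ref{thm-first} is proved in Section \ref{sec-first}.

\begin{remark}\label{rem-opt}
The power $4$ of $1-|z|$ in \eqref{main-rem} cannot be lowered. The remainder is also a nonlocal effect: for $s=1$ and $q=2$, inequality \eqref{main-rem} fails for every $C>0$. Both facts are checked in Appendix \ref{app}.
\end{remark}

For the Laplacian, \eqref{main-eig} is a theorem of P\'olya and Szeg\H{o} \cite{PSz}. It reads $\lambda_1^1(\Omega)\leq j_0^2R^{-2}$, where $j_0$ is the first positive zero of the Bessel function $J_0$. P\'olya and Schiffer \cite{PSc} extended it to sums of reciprocal eigenvalues. Laugesen and Morpurgo \cite{LM} then treated sums of convex increasing functions of the reciprocals, and in particular the spectral zeta function. These proofs transplant eigenfunctions of the disc to $\Omega$ and use that the Dirichlet integral does not change.

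For $s<1$, the form $\E_s$ is covariant under M\"obius maps \cite{Riesz}, but not under general conformal maps. What can be deduced from the classical theory and the comparison $\lambda_j^s\leq(\lambda_j^1)^s$ of \cite{DeB,CS05} is
\[
\lambda_1^s(\Omega)\leq j_0^{2s}R^{-2s}.
\]
This bound is not attained. For $s=1/2$ its constant is $2.404\ldots$, whereas $\lambda_1^{1/2}(B)=2.006\ldots$, see \cite{DKK}. Sharp upper bounds for fractional eigenvalues were obtained in \cite{Siu} for linear images of symmetric domains. We know of no earlier sharp bound in terms of the conformal radius.

The next theorem is the fractional counterpart of the zeta function inequality in \cite{LM}. We put
\[
Z_p(\Omega):=\sum_{j\geq1}\lambda_j^s(\Omega)^{-p}\in(0,\infty].
\]
By Weyl's law \cite{BG}, $Z_p(B)$ is finite exactly when $p>1/s$.

\begin{thm}\label{thm-zeta}
Let $s\in(0,1)$, let $p>1/s$ be real, and let $\Omega\neq\C$ be a simply connected domain with conformal radius $R$ at $x_0$. Then
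\[
Z_p(\Omega)\geq Z_p(B_R),
\]
with equality only if $\Omega$ is a disc centred at $x_0$.
\end{thm}

Theorem \ref{thm-zeta} is proved in Section \ref{sec-zeta}. It comes from a general statement about variations of the domain that depend on a complex parameter.

\begin{Definition}\label{def-family}
Let $D\subset\C$ be open. We call $(f_\zeta)_{\zeta\in D}$ a holomorphic family if the map $(\zeta,z)\mapsto f_\zeta(z)$ is holomorphic in a neighbourhood of $D\times\overline B$, and if each $f_\zeta$ is injective on $\overline B$ with $f_\zeta'\neq0$ there. We write $\Omega_\zeta:=f_\zeta(B)$.
\end{Definition}

Let $G^s_\Omega$ be the Green function of $(-\Delta)^s$ in $\Omega$. A positive function is called log-subharmonic if its logarithm is subharmonic.

\begin{thm}\label{thm-family}
Let $s\in(0,1)$ and let $(f_\zeta)_{\zeta\in D}$ be a holomorphic family. The following functions of $\zeta$ are log-subharmonic in $D$:
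\begin{itemize}
\item[(i)] $|f_\zeta'(z)f_\zeta'(w)|^{1-s}\,G^s_{\Omega_\zeta}\big(f_\zeta(z),f_\zeta(w)\big)$, for all $z\neq w$ in $B$;
\item[(ii)] $Z_p(\Omega_\zeta)$, for all $p>1/s$;
\item[(iii)] $1/\lambda_1^s(\Omega_\zeta)$.
\end{itemize}
\end{thm}

Theorem \ref{thm-family} is proved in Section \ref{sec-family}. When $s=1$, the function in (i) is constant, so (i) takes the place of conformal invariance.

\begin{remark}
The proof represents (i) and (ii) as integrals, over jump paths in the disc, of log-subharmonic weights. This way of using positivity goes back to Kingman's theorem on nonnegative matrices \cite{King}. Loop measures and their behaviour under time changes are classical, see \cite{LeJan}. The new point is the identity of Proposition \ref{prop-id}, which shows that a conformal map multiplies the jump rates by the modulus of a holomorphic function.

The method does not give the finite sums $\sum_{j\leq k}1/\lambda_j^s$ with $k\geq2$, which are covered by \cite{PSc} when $s=1$. We leave that inequality open.
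\end{remark}

We record two consequences. The first is a Schwarz lemma; see \cite{LM,CR} for monotonicity results of this kind for the Laplacian.

\begin{cor}\label{cor-schwarz}
Let $f$ be holomorphic and injective in $B$, and not affine. Let $s\in(0,1)$ and $p>1/s$. Then the functions
\[
r\mapsto\frac{\lambda_1^s(B_r)}{\lambda_1^s(f(B_r))}
\qquad\text{and}\qquad
r\mapsto\frac{Z_p(f(B_r))}{Z_p(B_r)}
\]
are strictly increasing on $(0,1)$, and their logarithms are convex functions of $\log r$.
\end{cor}

The second concerns the logarithmic Laplacian, which has symbol $2\log|\xi|$. We denote its Dirichlet eigenvalues by $\lambda_j^{\log}(\Omega)$.

\begin{cor}\label{cor-log}
Let $\Omega$ be a bounded simply connected Lipschitz domain with conformal radius $R$ at some point. Then $\lambda_1^{\log}(\Omega)\leq\lambda_1^{\log}(B_R)$, and
\[
\sum_{j\geq1}e^{-t\lambda_j^{\log}(\Omega)}\geq\sum_{j\geq1}e^{-t\lambda_j^{\log}(B_R)}\qquad\text{for every }t>1 .
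\]
\end{cor}

Both corollaries are proved in Section \ref{sec-cor}.

\section{Notations}\label{sec-not}

Integrals in $dz$, $dw$, $dx$ and $dy$ are taken with respect to planar Lebesgue measure. For $f$ holomorphic and injective in $B$, we set
\begin{equation}\label{Xi}
\Xi_f(z,w):=\frac{f'(z)f'(w)(z-w)^2}{(f(z)-f(w))^2},\qquad z,w\in B .
\end{equation}
This kernel is familiar from the theory of the Grunsky inequalities, see \cite{Pom}. The difference quotient of $f$ is holomorphic and has no zero in $B\times B$, so the same is true of $\Xi_f$. Taylor's formula gives
\begin{equation}\label{Xi-exp}
\Xi_f(z,w)=1+\tfrac16S_f(z)(z-w)^2+O(|z-w|^3),
\end{equation}
locally uniformly. Powers of $\Xi_f$ are defined by the branch of the logarithm that vanishes on the diagonal. We also set
\begin{equation}\label{V}
V_f(z,w):=c_s\,\frac{|\Xi_f(z,w)|^{1+s}-1}{|z-w|^{2+2s}},
\qquad m_f(z):=|f'(z)|^{2s}.
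\end{equation}
The same letters denote the integral operator with kernel $V_f$ and the operator of multiplication by $m_f$. We let $A$ be the self-adjoint operator in $L^2(B)$ associated with the form $\E_s$ on $\mathcal H_0^s(B)$. For every $t>0$, the operator $e^{-tA}$ is of trace class.

We call $f$ \emph{regular} if it is holomorphic near $\overline B$, injective on $\overline B$, and $f'\neq0$ on $\overline B$. In that case $m_f$ lies between two positive constants, and \eqref{Xi-exp} yields
\begin{equation}\label{bounds}
\big|\log|\Xi_f(z,w)|\big|\leq C|z-w|^2,\qquad |V_f(z,w)|\leq C|z-w|^{-2s}
\qquad\text{on }\overline B\times\overline B .
\end{equation}
Since $2s<2$, Schur's test shows that the kernels $V_f$ and $|V_f|$ define bounded operators on $L^2(B)$.

In a holomorphic family, the constants in \eqref{bounds} are locally uniform in $\zeta$. Cauchy's estimate in $\zeta$ gives also $|\partial_\zeta\Xi_{f_\zeta}|\leq C|z-w|^2$. Hence $\zeta\mapsto V_{f_\zeta}$ is continuous in operator norm.

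Finally, we recall that products and positive powers of log-subharmonic functions are log-subharmonic, and so are their integrals:
\begin{equation}\label{closure}
\parbox{0.85\textwidth}{if $F_a$ is log-subharmonic for $\nu$-almost every $a$, and $F=\int F_a\,d\nu(a)$ is positive, finite and continuous, then $F$ is log-subharmonic.}
\end{equation}
Indeed, let $M$ denote the geometric mean over a small circle centred at $\zeta_0$. The quotient $M(F_a)/M(F)=M(F_a/F)$ is at most the arithmetic mean of $F_a/F$. Integrating in $a$ gives $M(F)\geq\int M(F_a)\,d\nu\geq F(\zeta_0)$.

\section{A transplantation identity}

In this section we compute the energy of a function transplanted from the disc with a suitable weight.

\begin{Proposition}\label{prop-id}
Let $f$ be a conformal map of $B$ onto $\Omega$ and let $\varphi\in C_c^\infty(B)$ be real valued. Define $u\in C_c^\infty(\Omega)$ by
\begin{equation}\label{transplant}
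u\circ f=|f'|^{s-1}\varphi .
\end{equation}
Then
\begin{equation}\label{identity}
\E_s(u,u)=\E_s(\varphi,\varphi)-\iint_{B\times B}V_f(z,w)\,\varphi(z)\varphi(w)\,dz\,dw .
\end{equation}
\end{Proposition}

\begin{proof}
We argue by analytic continuation in the order. For complex $\sigma$ with $|\operatorname{Re}\sigma|<1$, define $u_\sigma$ by $u_\sigma\circ f=|f'|^{\sigma-1}\varphi$, and define $c_\sigma$ by the formula in \eqref{form}. For $v\in C_c^\infty(\R^2;\C)$ put
\[
\E_\sigma(v,v):=\frac1{4\pi^2}\int_{\R^2}|\xi|^{2\sigma}\,\widehat v(\xi)\,\widehat v(-\xi)\,d\xi .
\]
This agrees with \eqref{form} when $\sigma=s$ and $v$ is real. We claim that
\begin{equation}\label{identity-sigma}
\E_\sigma(u_\sigma,u_\sigma)=\E_\sigma(\varphi,\varphi)-c_\sigma\iint_{B\times B}\frac{|\Xi_f(z,w)|^{1+\sigma}-1}{|z-w|^{2+2\sigma}}\,\varphi(z)\varphi(w)\,dz\,dw .
\end{equation}

The functions $u_\sigma$ are supported in a fixed compact set and depend holomorphically on $\sigma$ in every $C^k$ norm. Also $|\xi|^{2\sigma}$ is locally integrable. So the first two terms of \eqref{identity-sigma} are holomorphic in the strip. By \eqref{Xi-exp}, the last integrand is $O(|z-w|^{-2\operatorname{Re}\sigma})$, locally uniformly in $\sigma$. So the third term is holomorphic as well.

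It is therefore enough to prove \eqref{identity-sigma} for real $\sigma\in(-1,0)$. For these values, $|\xi|^{2\sigma}$ is the Fourier transform of the Riesz kernel
\[
\frac{4^\sigma\,\Gamma(1+\sigma)}{\pi\,\Gamma(-\sigma)}\,|x|^{-2-2\sigma}=-c_\sigma|x|^{-2-2\sigma}.
\]
The change of variables $x=f(z)$, $y=f(w)$ then gives
\begin{align*}
\E_\sigma(u_\sigma,u_\sigma)
&=-c_\sigma\iint\frac{|f'(z)f'(w)|^{1+\sigma}}{|f(z)-f(w)|^{2+2\sigma}}\,\varphi(z)\varphi(w)\,dz\,dw\\
&=-c_\sigma\iint\frac{|\Xi_f(z,w)|^{1+\sigma}}{|z-w|^{2+2\sigma}}\,\varphi(z)\varphi(w)\,dz\,dw ,
\end{align*}
and these integrals converge absolutely. The same formula with $\Xi_f$ replaced by $1$ gives $\E_\sigma(\varphi,\varphi)$. Subtracting, we obtain \eqref{identity-sigma}.
\end{proof}

\begin{Lemma}\label{lem-pull}
Let $f$ be regular and $\Omega=f(B)$. Then the numbers $\lambda_j^s(\Omega)$ are the eigenvalues of the problem
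\[
(A-V_f)\varphi=\lambda\,m_f\,\varphi .
\]
The operator $A-V_f$ is positive and invertible, and its inverse has kernel
\[
|f'(z)f'(w)|^{1-s}\,G^s_\Omega(f(z),f(w)).
\]
\end{Lemma}

\begin{proof}
Under \eqref{transplant} we have $\int_\Omega u^2=\int_Bm_f\varphi^2$. Since $V_f$ is bounded, \eqref{identity} shows that $\varphi\mapsto u$ extends to an isomorphism of $\mathcal H_0^s(B)$ onto $\mathcal H_0^s(\Omega)$, and that \eqref{identity} persists. This gives the assertion on the eigenvalues, and $A-V_f\geq\lambda_1^s(\Omega)\min m_f>0$.

For $h\in L^2(\Omega)$ we have $\int_\Omega hu=\int_B|f'|^{1+s}(h\circ f)\,\varphi$. So $u$ is the weak solution of $(-\Delta)^su=h$ in $\Omega$ if and only if $(A-V_f)\varphi=g$, where $g:=|f'|^{1+s}\,h\circ f$. In that case
\[
\varphi(z)=|f'(z)|^{1-s}\int_BG^s_\Omega(f(z),f(w))\,|f'(w)|^{1-s}g(w)\,dw ,
\]
which identifies the kernel.
\end{proof}

\section{A representation by jump paths}

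Consider the isotropic $2s$-stable process, whose generator is $-(-\Delta)^s$, killed when it leaves $B$. Its transition density $p_t(z,w)$ is the kernel of $e^{-tA}$, and it is positive on $B\times B$. We denote by $\PP^t_{z,w}$ the bridge measure from $z$ to $w$, with total mass $p_t(z,w)$. It lives on c\`adl\`ag paths $\gamma:[0,t]\to\overline B$.

Almost every path satisfies
\begin{equation}\label{squares}
\sum_{0<\tau<t}|\gamma_\tau-\gamma_{\tau-}|^2<\infty .
\end{equation}
Indeed, this holds for the free process. On $[0,2t/3]$ the bridge is absolutely continuous with respect to that process, and the rest of the path is handled by time reversal.

For regular $f$ we define
\begin{equation}\label{WT}
W_f(\gamma):=\prod_{0<\tau<t}|\Xi_f(\gamma_{\tau-},\gamma_\tau)|^{1+s},
\qquad
T_f(\gamma):=\int_0^tm_f(\gamma_\tau)\,d\tau .
\end{equation}
By \eqref{bounds} and \eqref{squares}, the product converges absolutely to a positive number. The next lemma is a case of the Feynman--Kac formula for discontinuous additive functionals, see \cite{CS03}. We recall the argument because we need it for traces.

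\begin{Lemma}\label{lem-FK}
Let $f$ be regular, let $\lambda\geq0$, and put $L_\lambda:=A-V_f+\lambda m_f$. Then $e^{-tL_\lambda}$ has the nonnegative kernel
\[
(z,w)\mapsto\int W_f\,e^{-\lambda T_f}\,d\PP^t_{z,w},
\]
and
\begin{equation}\label{trace}
\Tr e^{-tL_\lambda}=\int_B\int W_f\,e^{-\lambda T_f}\,d\PP^t_{z,z}\,dz .
\end{equation}
\end{Lemma}

\begin{proof}
Put $F:=|\Xi_f|^{1+s}-1$ and $Q_t:=e^{-t(A+\lambda m_f)}$. Expanding the product in \eqref{WT} gives
\[
W_f=\sum_{k\geq0}W^{(k)},\qquad
W^{(k)}:=\sum_{0<\tau_1<\dots<\tau_k<t}\ \prod_{i=1}^kF(\gamma_{\tau_i-},\gamma_{\tau_i}),\qquad W^{(0)}:=1.
\]
The process jumps from $z$ to $w$ with intensity $c_s|z-w|^{-2-2s}$, and the product of this intensity with $F$ is $V_f$. By the L\'evy system formula and the Markov property, $\int W^{(k)}e^{-\lambda T_f}\,d\PP^t_{z,w}$ is therefore the kernel of
\[
\int_{0<\tau_1<\dots<\tau_k<t}Q_{\tau_1}V_f\,Q_{\tau_2-\tau_1}V_f\cdots V_f\,Q_{t-\tau_k}\;d\tau_1\cdots d\tau_k .
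\]
This is the $k$-th term of the Dyson series of $e^{-tL_\lambda}$.

To justify the summation over $k$, replace $F$ by $|F|$. All kernels are then nonnegative, and they add up to the kernel of $e^{-t(A-|V_f|+\lambda m_f)}$. This operator is of trace class, because $|V_f|$ is bounded. Dominated convergence now gives both assertions.
\end{proof}

We define the loop measure of the disc by
\[
\mu:=\int_0^\infty\frac{dt}{t}\int_B\PP^t_{z,z}\,dz .
\]
It does not depend on $f$.

\begin{Proposition}\label{prop-loop}
Let $f$ be regular and let $p>1/s$. Then
\begin{equation}\label{loop}
Z_p(f(B))=\frac1{\Gamma(p)}\int W_f\,T_f^{\,p}\,d\mu .
\end{equation}
\end{Proposition}

\begin{proof}
We write $m=m_f$ and $\lambda_j=\lambda_j^s(f(B))$, and we fix an integer $k>p$. For $\lambda>0$ we have
\[
-\partial_\lambda\Tr e^{-tL_\lambda}=t\Tr\big(me^{-tL_\lambda}\big).
\]
We differentiate $k-1$ more times by Duhamel's formula, and compare with the $k$-th derivative of \eqref{trace}. This yields
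\[
\int_B\int W_f\,T_f^k\,e^{-\lambda T_f}\,d\PP^t_{z,z}\,dz
=t\,(k-1)!\int_{t_1+\dots+t_k=t}\Tr\big(me^{-t_1L_\lambda}\cdots me^{-t_kL_\lambda}\big)\,dt_1\cdots dt_{k-1},
\]
where all $t_i$ are positive. The last integrand is nonnegative by Lemma \ref{lem-FK}. Integrating against $dt/t$, we obtain
\[
\int W_f\,T_f^k\,e^{-\lambda T_f}\,d\mu
=(k-1)!\int_{(0,\infty)^k}\Tr\big(me^{-t_1L_\lambda}\cdots me^{-t_kL_\lambda}\big)\,dt_1\cdots dt_k .
\]
The part of the last integral over $(\varepsilon,\infty)^k$ equals
\[
\Tr\big(m^{1/2}e^{-\varepsilon L_\lambda}L_\lambda^{-1}m^{1/2}\big)^k .
\]
As $\varepsilon\downarrow0$, the operator in parentheses increases to $m^{1/2}L_\lambda^{-1}m^{1/2}$. By Lemma \ref{lem-pull}, the eigenvalues of this limit are $(\lambda_j+\lambda)^{-1}$. Hence
\[
\int W_f\,T_f^k\,e^{-\lambda T_f}\,d\mu=(k-1)!\sum_{j\geq1}(\lambda_j+\lambda)^{-k}.
\]
Finally, multiply by $\lambda^{k-p-1}$ and integrate over $\lambda\in(0,\infty)$. The left side becomes $\Gamma(k-p)\int W_fT_f^p\,d\mu$, and the right side becomes $\Gamma(k-p)\Gamma(p)\sum_j\lambda_j^{-p}$.
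\end{proof}

\section{Proof of Theorem \ref{thm-family}}\label{sec-family}

We write $W_\zeta$, $T_\zeta$ and $V_\zeta$ for the objects associated with $f_\zeta$. Fix a path satisfying \eqref{squares}.

For fixed $z$ and $w$, the function $\zeta\mapsto\log|\Xi_{f_\zeta}(z,w)|$ is harmonic. By \eqref{bounds}, the series defining $\log W_\zeta$ converges locally uniformly in $\zeta$. Moreover $T_\zeta$ is an integral of the log-subharmonic functions $|f_\zeta'(\gamma_\tau)|^{2s}$, so \eqref{closure} applies to it. Therefore
\begin{equation}\label{pathwise}
\log W_\zeta\ \text{is harmonic and}\ \log T_\zeta\ \text{is subharmonic in }D .
\end{equation}

\medskip
\noindent\textbf{Proof of (i).}
Let $g_1,g_2\in C_c(B)$ be nonnegative with integral $1$. By Lemmas \ref{lem-pull} and \ref{lem-FK},
\[
\big\langle g_1,(A-V_\zeta)^{-1}g_2\big\rangle
=\int_0^\infty\!\!\iint_{B\times B}g_1(z)g_2(w)\int W_\zeta\,d\PP^t_{z,w}\,dz\,dw\,dt .
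\]
The left side is continuous in $\zeta$. It is thus log-subharmonic, by \eqref{pathwise} and \eqref{closure}.

Now let the supports of $g_1$ and $g_2$ shrink to two distinct points. We have $0\leq G^s_{\Omega_\zeta}(x,y)\leq C|x-y|^{2s-2}$, and the Green function is $s$-harmonic in each variable off the diagonal. By interior regularity, the kernels in Lemma \ref{lem-pull} are equicontinuous near this pair of points, locally uniformly in $\zeta$. So the left side converges locally uniformly to the function in (i), which is therefore log-subharmonic.

\medskip
\noindent\textbf{Proof of (ii).}
By Lemma \ref{lem-pull} and the min-max principle, each $\lambda_j^s(\Omega_\zeta)$ is continuous in $\zeta$. Locally in $\zeta$, the domains lie in a fixed disc, whose eigenvalues bound those of $\Omega_\zeta$ from below. Hence $Z_p(\Omega_\zeta)$ is finite and continuous. By \eqref{pathwise}, $W_\zeta T_\zeta^p$ is log-subharmonic for $\mu$-almost every loop. We conclude by \eqref{loop} and \eqref{closure}.

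\medskip
\noindent\textbf{Proof of (iii).}
As $p\to\infty$, the log-subharmonic functions $Z_p(\Omega_\zeta)^{1/p}$ decrease to $1/\lambda_1^s(\Omega_\zeta)$.\qed

\section{Proof of Theorem \ref{thm-first}}\label{sec-first}

For radial functions, the last term of \eqref{identity} can be written with a nonnegative kernel.

\begin{Lemma}\label{lem-radial}
Let $f$ be holomorphic and injective in $B$, and put $a:=(1+s)/2$. For every radial $\varphi\in C_c^\infty(B)$,
\[
\iint_{B\times B}V_f(z,w)\,\varphi(z)\varphi(w)\,dz\,dw=\mathcal R_f(\varphi),
\]
where
\[
\mathcal R_f(\varphi):=c_s\iint_{B\times B}\frac{|\Xi_f(z,w)^a-1|^2}{|z-w|^{2+2s}}\,\varphi(z)\varphi(w)\,dz\,dw .
\]
\end{Lemma}

\begin{proof}
We have
\[
|\Xi_f|^{1+s}-1=|\Xi_f^a-1|^2+2\operatorname{Re}(\Xi_f^a-1).
\]
By \eqref{Xi-exp}, each of the two terms gives an absolutely convergent integral. The measure $|z-w|^{-2-2s}\varphi(z)\varphi(w)\,dz\,dw$ is invariant under $(z,w)\mapsto(e^{i\theta}z,e^{i\theta}w)$. For fixed $z,w\in B$, the function $\zeta\mapsto\Xi_f(\zeta z,\zeta w)^a-1$ is holomorphic near $\overline B$ and vanishes at $\zeta=0$. Its mean over the unit circle is therefore zero, and the second term contributes nothing.
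\end{proof}

\begin{Lemma}\label{lem-schwarzian}
If $\varphi(z)\geq c_0(1-|z|)^s$ in $B$ for some $c_0>0$, then
\[
\mathcal R_f(\varphi)\geq C(s)\,c_0^2\int_B(1-|z|)^4|S_f(z)|^2\,dz\qquad\text{with }C(s)>0.
\]
\end{Lemma}

\begin{proof}
Fix $z\in B$ and put $\delta:=(1-|z|)/2$. By \eqref{Xi-exp}, the function
\[
h(w):=\frac{\Xi_f(z,w)^a-1}{(z-w)^2}
\]
is holomorphic in $B$, and $h(z)=aS_f(z)/6$. Since $|h|^2$ is subharmonic,
\[
\int_{|w-z|<\delta}\frac{|\Xi_f(z,w)^a-1|^2}{|z-w|^{2+2s}}\,dw
=\int_{|w-z|<\delta}|z-w|^{2-2s}|h(w)|^2\,dw
\geq\frac{\pi\,\delta^{4-2s}}{2-s}\cdot\frac{a^2|S_f(z)|^2}{36}.
\]
On this disc we have $\varphi(z)\varphi(w)\geq c_0^2\delta^{2s}$. It remains to integrate in $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-first}]
We have $\lambda_{s,q}(t\Omega)=t^{2-2s-4/q}\lambda_{s,q}(\Omega)$, and $S_f$ is unchanged when $f$ is followed by a complex affine map. So we may assume $f(0)=0$ and $f'(0)=1$.

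The embedding of $\mathcal H_0^s(B)$ in $L^q(B)$ is compact, and symmetric decreasing rearrangement does not increase $\E_s$. Hence $\lambda_{s,q}(B)$ is attained by a radial function $\varphi\geq0$ with $\|\varphi\|_{L^q}=1$. For $q=1$ it is a multiple of $(1-|z|^2)^s$. For $q>1$ it solves
\[
\varphi=\lambda_{s,q}(B)\int_BG^s_B(\cdot,w)\,\varphi(w)^{q-1}\,dw,
\]
and Riesz's formula \cite{Riesz} gives $G_B^s(z,w)\geq c\,(1-|z|)^s(1-|w|)^s$. In both cases $\varphi\geq c_0(1-|z|)^s$ with $c_0=c_0(s,q)>0$.

By dilation and mollification, choose radial nonnegative functions $\varphi_n\in C_c^\infty(B)$ with $\|\varphi_n\|_{L^q}=1$ that converge to $\varphi$ in $H^s$ and almost everywhere. Let $u_n$ be given by \eqref{transplant}. Proposition \ref{prop-id} and Lemma \ref{lem-radial} give
\begin{equation}\label{test}
\lambda_{s,q}(\Omega)\,\|u_n\|_{L^q}^2\leq\E_s(u_n,u_n)=\E_s(\varphi_n,\varphi_n)-\mathcal R_f(\varphi_n).
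\end{equation}

Put $\beta:=2-q(1-s)>0$ and write $(f')^{\beta/2}=1+\sum_{j\geq1}b_jz^j$. By Parseval's identity on circles,
\begin{equation}\label{mass}
\|u_n\|_{L^q}^q=\int_B|f'|^\beta\varphi_n^q\,dz=1+\sum_{j\geq1}|b_j|^2\int_B|z|^{2j}\varphi_n^q\,dz .
\end{equation}
We keep a single term of this sum and let $n\to\infty$ in \eqref{test}, using Fatou's lemma for $\mathcal R_f$. For every $j\geq1$ we find
\[
\lambda_{s,q}(\Omega)\Big(1+|b_j|^2\int_B|z|^{2j}\varphi^q\,dz\Big)^{2/q}\leq\lambda_{s,q}(B)-\mathcal R_f(\varphi).
\]
Together with Lemma \ref{lem-schwarzian}, this proves \eqref{main-rem}. If $\lambda_{s,q}(\Omega)=\lambda_{s,q}(B)$, then all the $b_j$ vanish. So $f'\equiv1$ and $\Omega=B$.
\end{proof}

\section{Proof of Theorem \ref{thm-zeta}}\label{sec-zeta}

We again normalize $f(0)=0$ and $f'(0)=1$. For $\zeta\in B$ we set
\begin{equation}\label{dilation}
f_\zeta(z):=\frac{f(\zeta z)}{\zeta}\quad\text{if }\zeta\neq0,\qquad f_0(z):=z .
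\end{equation}
This is a holomorphic family in the sense of Definition \ref{def-family}, whatever the boundary behaviour of $f$. We have $\Omega_0=B$. For $|\zeta|=r>0$, the domain $\Omega_\zeta$ is a rotation of $\Omega_r=r^{-1}f(B_r)$.

\begin{Lemma}\label{lem-strict}
If $f$ is not the identity and $p>1/s$, then $r\mapsto Z_p(\Omega_r)$ is strictly increasing on $[0,1)$, and its logarithm is a convex function of $\log r$.
\end{Lemma}

\begin{proof}
By Theorem \ref{thm-family}, $\log Z_p(\Omega_\zeta)$ is subharmonic, and it depends only on $|\zeta|$. It is therefore a nondecreasing convex function of $\log|\zeta|$. If such a function is constant on an interval, it is constant to the left of that interval too. So it suffices to prove that $Z_p(\Omega_r)>Z_p(B)$ for every $r\in(0,1)$.

For a loop $\gamma$ of duration $t$, Jensen's inequality gives
\[
T_\zeta(\gamma)\geq T_\zeta^*(\gamma):=t\exp\Big(\frac{2s}{t}\int_0^t\log|f'(\zeta\gamma_\tau)|\,d\tau\Big).
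\]
The inequality is strict unless $\tau\mapsto|f'(\zeta\gamma_\tau)|$ is constant on $[0,t)$.

For $\zeta\neq0$, the function $z\mapsto|f'(\zeta z)|$ is not constant. Under each bridge measure, the pair $(\gamma_{t/3},\gamma_{2t/3})$ has a positive density on $B\times B$. So the inequality is strict on a set of positive $\mu$-measure. Since $Z_p(\Omega_\zeta)$ is finite, \eqref{loop} yields
\[
\Gamma(p)\,Z_p(\Omega_r)>\int W_\zeta\,(T_\zeta^*)^p\,d\mu\qquad\text{whenever }|\zeta|=r .
\]
The function $\log\big(W_\zeta(T_\zeta^*)^p\big)$ is harmonic in $\zeta$, and it equals $\log t^p$ at $\zeta=0$. Averaging over $|\zeta|=r$, we conclude that
\[
\Gamma(p)\,Z_p(\Omega_r)>\int t^p\,d\mu=\Gamma(p)\,Z_p(B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-zeta}]
Suppose that $f$ is not the identity. For $1/2<r<1$, domain monotonicity, scaling and Lemma \ref{lem-strict} give
\[
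Z_p(\Omega)\geq Z_p(f(B_r))=r^{2sp}Z_p(\Omega_r)\geq r^{2sp}Z_p(\Omega_{1/2}).
\]
Letting $r\to1$, we obtain $Z_p(\Omega)\geq Z_p(\Omega_{1/2})>Z_p(B)$.
\end{proof}

\section{Proof of Corollaries \ref{cor-schwarz} and \ref{cor-log}}\label{sec-cor}

\begin{proof}[Proof of Corollary \ref{cor-schwarz}]
Normalizing $f$ multiplies both ratios by constants. In the notation \eqref{dilation}, they then equal $\lambda_1^s(B)/\lambda_1^s(\Omega_r)$ and $Z_p(\Omega_r)/Z_p(B)$. The second one is covered by Lemma \ref{lem-strict}.

By Theorem \ref{thm-family}\,(iii), the logarithm of the first ratio is a nondecreasing convex function of $\log r$. It tends to $0$ as $r\to0$, and it is positive for $r>0$ by the strict inequality in Theorem \ref{thm-first}. Hence it is strictly increasing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-log}]
We use two known facts about a bounded Lipschitz domain $\Omega$. First, by \cite{FJW},
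\[
\lambda_j^s(\Omega)=1+s\,\lambda_j^{\log}(\Omega)+o(s)\qquad\text{as }s\to0,\ \text{for each }j.
\]
Second, the Berezin--Li--Yau inequality for the symbol $|\xi|^{2s}$, see \cite{Lap}, gives
\[
\lambda_j^s(\Omega)\geq\frac1{1+s}\Big(\frac{4\pi j}{|\Omega|}\Big)^s .
\]
The first fact and \eqref{main-eig} give $\lambda_1^{\log}(\Omega)\leq\lambda_1^{\log}(B_R)$.

Now let $t>1$. As $s\to0$, the two facts show that
\[
\lambda_j^s(\Omega)^{-t/s}\to e^{-t\lambda_j^{\log}(\Omega)}
\qquad\text{and}\qquad
\lambda_j^s(\Omega)^{-t/s}\leq\Big(\frac{e\,|\Omega|}{4\pi j}\Big)^t .
\]
The same holds for $B_R$. We apply Theorem \ref{thm-zeta} with $p=t/s$ and pass to the limit by dominated convergence.
\end{proof}

\appendix
\section{Proof of Remark \ref{rem-opt}}\label{app}

For $n\geq8$ let $f_n(z):=z+z^n/(4n)$. This map is injective in $B$, because $\operatorname{Re}f_n'>0$, and $f_n'(0)=1$. From $3/4\leq|f_n'|\leq5/4$ we get
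\[
|S_{f_n}(z)|\geq(n-1)\Big(\frac{n-2}{5}-\frac{n-1}{6}\Big)|z|^{n-3}\geq c\,n^2|z|^{n-3}.
\]
Consequently, for every $\alpha\geq0$,
\begin{equation}\label{lower}
\int_B(1-|z|)^\alpha\,|S_{f_n}(z)|^2\,dz\geq c_\alpha\,n^{3-\alpha}.
\end{equation}

Since $f_n(B)\subset B_{1+1/(4n)}$, monotonicity and scaling give
\[
\lambda_{s,q}(B)-\lambda_{s,q}(f_n(B))\leq C/n .
\]
By \eqref{lower}, inequality \eqref{main-rem} cannot hold with a power $\alpha<4$.

Now let $s=1$ and $q=2$. We have
\[
|f_n'(z)|^2\leq1+|z|^{n-1}\leq1+\frac{4}{n^2(1-|z|)^2}.
\]
Hardy's inequality in the disc states that $\int_B(1-|z|)^{-2}\varphi^2\leq4\int_B|\nabla\varphi|^2$ for $\varphi\in H^1_0(B)$. With the conformal invariance of the Dirichlet integral, it gives
\[
\frac1{\lambda_1^1(f_n(B))}
=\sup_{\varphi\neq0}\frac{\int_B|f_n'|^2\varphi^2}{\int_B|\nabla\varphi|^2}
\leq\frac1{\lambda_1^1(B)}+\frac{16}{n^2}.
\]
So the deficit $\lambda_1^1(B)-\lambda_1^1(f_n(B))$ is $O(n^{-2})$. By \eqref{lower}, the integral in \eqref{main-rem} is at least $c/n$. Hence \eqref{main-rem} fails for $s=1$.

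\end{document}
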